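\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\down}{{\downarrow}}
\newcommand{\meet}{\wedge}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{Lower and Upper Bounds for Zeta Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The zeta transform on a partially ordered set takes a value at each element and returns, for each element, the sum of the values at or below it.
On many familiar posets it can be computed with one addition per edge of the Hasse diagram.
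We show that no linear bound of this kind holds in general.

Our first result is a family of posets with $e$ edges on which the zeta transform and its inverse each require $\Omega(e\log e)$ additions and subtractions.
This answers a question of Kaski, Kohonen, and Westerb\"ack.
Together with a recent lower bound of Tomar, the same construction gives Boolean matrices whose XOR circuits are larger than their OR circuits by an unbounded factor.

Our second result concerns lattices, where $e$ additions are known to suffice in the semimodular and supersolvable cases.
We construct explicit lattices that require $\Omega(e^{1+1/584})$ additions when subtraction is not allowed.

We also show that $2n^{3/2}$ additions suffice for every lattice with $n$ elements, which is optimal up to the constant.
\end{abstract}

\section{Introduction}
The \emph{zeta transform} of a function $f$ on a finite partially ordered set is the function
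\[ g(y)=\sum_{x\le y} f(x). \]
It can always be inverted, and the map that recovers $f$ from $g$ is called the \emph{M\"obius transform}~\cite{Rot64}.
On a chain, the two transforms are prefix summation and differencing.
On the subsets of a finite set, they are summation over subsets and inclusion--exclusion.

We study the arithmetic cost of these transforms.
The poset is fixed in advance, and we ask for the shortest list of operations, each combining two values, that turns $f$ into $g$.
Short lists are the engine of several well-known algorithms, including those for graph colouring~\cite{BHK09}, subset convolution~\cite{BHKK07}, the combination of belief functions~\cite{Ken92}, and Fourier transforms on inverse semigroups~\cite{Mal10}.

A poset is usually described by its Hasse diagram, which has $n$ vertices and $e$ edges.
One would like the transform to cost no more than this description.
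Can it always be computed with $O(e)$ operations?

Neither of the obvious methods achieves this.
Computing each sum separately may take $\Theta(n^2)$ additions.
Passing the finished sums upward along the edges takes only $e$ additions, but it gives the wrong answer, because $f(x)$ reaches $y$ once for every path from $x$ to $y$.
A fast transform has to share work between sums without counting any term twice.

This has been done for a growing list of posets.
Yates~\cite{Yat37} used $e$ additions for the lattice of subsets.
Bj\"orklund, Husfeldt, Kaski, Koivisto, Nederlof, and Parviainen~\cite{BHKKNP16} obtained $O(e)$ operations for a class of lattices that turned out to be the geometric lattices.
Kaski, Kohonen, and Westerb\"ack~\cite{KKW16} showed that exactly $e$ additions suffice whenever the edges can be labelled so that every interval has a unique rising chain.
Their result covers all semimodular and supersolvable lattices.
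For a lattice it cannot be improved using additions alone, as Kennes~\cite{Ken92} proved that $e$ additions are necessary.
With subtraction and scalar multiplication one can sometimes do better, as Perles and Weinstein~\cite{PW26} have shown for lattices of subspaces.

Much less is known without such structure.
The general upper bounds are $O(n\nu)$ for a lattice with $\nu$ join-irreducible elements~\cite{BHKKNP16} and $O(nw)$ for a poset of width $w$~\cite{PSP22}, and both can be quadratic in $n$.
Some posets do need more than $e$ operations; the hexagon, for example, has six edges and needs seven~\cite{KKW16}.
Kaski, Kohonen, and Westerb\"ack close their paper by asking whether there are posets for which a linear bound fails altogether.

The question is also tied to the comparison of circuit models for Boolean matrices (see the survey of Jukna and Sergeev~\cite{JS13}).
If addition is replaced by OR, then counting a term twice is harmless, and $e$ gates suffice on every poset.
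Find, G\"o\"os, J\"arvisalo, Kaski, Koivisto, and Korhonen~\cite{FGJKKK16} name zeta transforms as a motivation for separating OR circuits from circuits with other gates.
They construct $n\times n$ matrices that have OR circuits of size $O(n)$ but require $\Omega(n^{3/2}/\log^2 n)$ additions.
Their circuits can be read as posets, so the linear bound does fail for posets when subtraction is forbidden.
However, those posets are not lattices, and the argument does not survive cancellation.
In particular, they leave open whether XOR circuits can be larger than OR circuits by more than a constant factor.

We know of no earlier lower bound superlinear in $e$ for posets when subtraction is allowed, or for lattices even when it is not.
This paper gives both.

\section{Contributions}
We consider three kinds of programs, all measured by the number of binary operations:
\begin{itemize}
\item \textbf{Monotone programs} use only addition.
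\item \textbf{Signed programs} use addition and subtraction. This is the model of~\cite{KKW16}.
\item \textbf{Linear programs} over a field form arbitrary linear combinations of two values. Over $\F_2$ they are XOR circuits.
\end{itemize}

Our first result (Theorem~\ref{thm:poset}) is a family of posets on which every signed program for the zeta or M\"obius transform has length $\Omega(e\log e)$.
The posets have four layers and are a variant of the tensor product construction in~\cite{FGJKKK16}.
The bound comes from Morgenstern's determinant method~\cite{Mor73}.

The same posets give a bound of $\Omega(e\sqrt{\log e})$ for linear programs over every field (Corollary~\ref{cor:field}), and hence an unbounded gap between XOR and OR circuits.
This corollary relies on a theorem from a recent preprint of Tomar~\cite{Tom26}.
Nothing else in the paper depends on that theorem.

Turning to lattices, we give a monotone program of length at most $2n^{3/2}$ for every lattice with $n$ elements (Theorem~\ref{thm:upper}).
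It uses the block decomposition of Munro, Sandlund, and Sinnamon~\cite{MSS20}, and its length is optimal in terms of $n$ up to a constant factor.

Our last result (Theorem~\ref{thm:lattice}) is an explicit family of lattices on which every monotone program has length $\Omega(e^{1+1/584})$.
Thus Kennes's lower bound can be off by a polynomial factor.
We have not tried to optimize the exponent.
One case is left open, namely signed programs on lattices.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:poset} proves the lower bounds for posets.
Section~\ref{sec:upper} describes the fast transform for lattices.
In Section~\ref{sec:construction} we build the hard lattices, and in Section~\ref{sec:lower} we prove that they are hard.
A character sum estimate is deferred to Appendix~\ref{app:pattern}.
Appendix~\ref{app:det} explains why determinants cannot settle the remaining case.

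\section{Preliminaries}
\label{sec:prelim}
All posets are finite and all logarithms are base $2$.
We write $\down y=\{x : x\le y\}$.
We write $x\lessdot y$, and call $(x,y)$ an \emph{edge}, if $x<y$ and no element lies strictly between them.
A poset is a \emph{lattice} if any two elements $x$ and $y$ have a greatest lower bound $x\meet y$ and a least upper bound.
A family of subsets of a finite set is a lattice under inclusion if it contains the whole set and is closed under intersection.

\begin{definition}
A \emph{program} is a sequence of nodes.
The first nodes are the \emph{inputs}, which hold independent variables.
Each later node is a \emph{gate}, which applies a permitted operation to two earlier nodes.
The \emph{length} of the program is its number of gates.
The program \emph{computes} a matrix if each row of the matrix, read as a linear form in the inputs, is held by some node.
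\end{definition}

The \emph{zeta matrix} of a poset has entry $1$ in row $y$ and column $x$ if $x\le y$, and $0$ otherwise.
The corresponding entry of its inverse is the M\"obius function $\mu(x,y)$.
It is zero unless $x\le y$, and it satisfies $\mu(x,x)=1$ and $\sum_{x\le z\le y}\mu(x,z)=0$ for $x<y$.

We recall Morgenstern's bound together with its short proof.

\begin{lemma}[Morgenstern~\cite{Mor73}]
\label{lem:morgenstern}
If a signed program of length $L$ computes a matrix, then every minor of that matrix has absolute value at most $2^L$.
\end{lemma}
\begin{proof}
List the forms held by the nodes as the rows of a matrix.
The inputs give the identity matrix, whose minors have absolute value at most $1$.
Now append the row of a gate.
A minor that uses the new row is a sum or difference of two determinants, each of which is zero or an earlier minor up to sign.
So each gate at most doubles the largest absolute value of a minor.
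\end{proof}

\section{A Lower Bound for Posets}
\label{sec:poset}
Let $A$ be any $m\times m$ matrix with entries in $\{0,1\}$.
We describe a poset $P_A$ with $O(m^3)$ edges whose transforms multiply $A$ by $m^2$ unrelated vectors.
That is only $O(m)$ edges per vector, which is too few for a well-chosen $A$.

\subsection*{The Construction}
All indices below range over $\{1,\dots,m\}$.
The poset $P_A$ has four layers.
From the bottom up, they consist of the elements
\[ x_{ijp}, \qquad u_{ip}\text{ and }v_{jp}, \qquad u'_{i\ell}\text{ and }v'_{j\ell}, \qquad y_{ij\ell}. \]
The order is generated by the following relations.
\begin{itemize}
\item $x_{ijp}\lessdot u_{ip}$ and $x_{ijp}\lessdot v_{jp}$.
\item $u_{ip}\lessdot u'_{i\ell}$ and $v_{jp}\lessdot v'_{j\ell}$ whenever $A_{\ell p}=1$.
\item $u'_{i\ell}\lessdot y_{ij\ell}$ and $v'_{j\ell}\lessdot y_{ij\ell}$.
\end{itemize}
Each relation joins consecutive layers, so these are exactly the edges.
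Hence $n=2m^3+4m^2$ and $4m^3\le e\le 6m^3$.

\subsection*{Extracting Matrix Products}
The middle of $P_A$ holds only $2m$ copies of $A$.
Nevertheless, each of the $m^2$ pairs $(i,j)$ has its own overlap between two copies, and a transform has to account for all of these overlaps.

\begin{lemma}
\label{lem:extract}
Suppose a signed or linear program of length $L$ computes the zeta transform or the M\"obius transform on $P_A$.
Then a program of the same kind and of length at most $L+3m^3$ computes a matrix that has $I_{m^2}\otimes A$ as a submatrix.
\end{lemma}
\begin{proof}
Consider the zeta transform first.
We have
\[ \down y_{ij\ell}=\{y_{ij\ell}\}\cup\down u'_{i\ell}\cup\down v'_{j\ell}
\qquad\text{and}\qquad
\down u'_{i\ell}\cap\down v'_{j\ell}=\{x_{ijp} : A_{\ell p}=1\}. \]
It follows that
\[ f(y_{ij\ell})+g(u'_{i\ell})+g(v'_{j\ell})-g(y_{ij\ell})=\sum_p A_{\ell p}\,f(x_{ijp}). \]
The left side costs three more gates for each of the $m^3$ triples $(i,j,\ell)$.
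The right sides are the rows of $I_{m^2}\otimes A$.

For the M\"obius transform no further gates are needed.
Consider the interval from $x_{i'j'p}$ to $y_{ij\ell}$.
If $(i',j')=(i,j)$ and $A_{\ell p}=1$, then it consists of two four-element chains that share only their ends, and the recurrence gives $\mu=1$.
Otherwise it is empty or a single four-element chain, and $\mu=0$.
So the submatrix between the bottom and top layers is $I_{m^2}\otimes A$.
\end{proof}

\subsection*{Length Analysis}
Let $k\ge 2$ and $m=2^k-1$.
Index the rows and columns of $A$ by the nonzero vectors of $\F_2^k$, and let $A_{\ell p}\in\{0,1\}$ be the inner product of $\ell$ and $p$ modulo $2$.
Each row has $2^{k-1}$ ones, and two distinct rows have $2^{k-2}$ ones in common.
Thus $AA^\T=2^{k-2}(I+J)$, where $J$ is the all-ones matrix.
Since $\det(I+J)=m+1$, we get
\[ \log|\det(I_{m^2}\otimes A)|=m^2\log|\det A|\ge (k-2)m^3/2. \]
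By Lemmas~\ref{lem:morgenstern} and~\ref{lem:extract}, a signed program for either transform on $P_A$ has length at least $(k-8)m^3/2$.
Here $m^3\ge e/6$ and $k\ge\frac13\log(e/6)$, which completes the proof of our first theorem.

\begin{theorem}
\label{thm:poset}
There is an infinite family of posets on which every signed program for the zeta transform or the M\"obius transform has length $\Omega(e\log e)$.
\end{theorem}

A different choice of $A$ handles linear programs.
Let $Z_k$ be the $k$th Kronecker power of $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.
Tomar~\cite[Theorem~5.5]{Tom26} shows that there is an absolute constant $c>0$ such that, over every field, every linear program for $Z_k$ has length at least $c\,2^k\sqrt k$.
This says nothing about our question directly, since $Z_k$ is the zeta matrix of a poset with $k2^{k-1}$ edges.
It does once it is combined with Lemma~\ref{lem:extract}.

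\begin{corollary}
\label{cor:field}
There is an infinite family of posets on which, over every field, every linear program for the zeta transform has length $\Omega(e\sqrt{\log e})$.
Their zeta matrices are $n\times n$ Boolean matrices that have OR circuits of size $O(n)$ and require XOR circuits of size $\Omega(n\sqrt{\log n})$.
\end{corollary}
\begin{proof}
Take $A=Z_k$ and $m=2^k$, and suppose the zeta transform on $P_A$ has a linear program of length $L$.
Applying Lemma~\ref{lem:extract} and setting the inputs outside the bottom layer to zero, we compute $I_{m^2}\otimes Z_k$ with $L+3m^3$ gates.
The matrix $Z_{3k}=Z_k\otimes Z_k\otimes Z_k$ is a product of three matrices, each equal to $I_{m^2}\otimes Z_k$ after its coordinates are renamed.
Therefore $3(L+3m^3)\ge c\,m^3\sqrt{3k}$, which gives the first claim.

For the second, take the field to be $\F_2$.
An OR circuit can combine the input at $y$ with the outputs at all $x\lessdot y$, and this uses $e\le 3n$ binary gates in total.
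\end{proof}

\section{A Fast Transform for Every Lattice}
\label{sec:upper}
The poset $P_A$ is hard because $\down u'_{i\ell}\cap\down v'_{j\ell}$ is a complicated set.
In a lattice, every such intersection is the downset of a single element.
This is enough to beat the quadratic bound.

\subsection*{Blocks}
We use the block decomposition of Munro, Sandlund, and Sinnamon~\cite{MSS20}, which builds on work of Talamo and Vocca~\cite{TV99}.
Take a lattice with $n\ge2$ elements and let $k=\lceil\sqrt n\,\rceil$.
The elements are removed in stages.
At stage $i$, consider the remaining elements that have at least $k$ remaining elements at or below them, and choose a minimal one $h_i$.
Remove the remaining elements of $\down h_i$, and call this set $B_i$.
When no such element exists, say after $m$ stages, let $B_{m+1}$ be what is left.

For $y\in B_j$, let $D(y)=\down y\cap B_j$.
Three facts are immediate.
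\begin{itemize}
\item Each stage removes at least $k$ elements, so $m\le n/k$.
\item We have $D(h_i)=B_i$, and $|D(y)|<k$ for every other element $y$.
\item For $i\le m$, the union $B_1\cup\dots\cup B_i$ equals $\down h_1\cup\dots\cup\down h_i$, so it is closed downward.
\end{itemize}

\subsection*{Computing the Transform}
The program has two steps.
\begin{enumerate}
\item[(1)] For every $y$, compute $s(y)=\sum_{x\in D(y)}f(x)$.
\item[(2)] For every $j$ and every $y\in B_j$, compute
\[ g(y)=s(y)+\sum_{i<j\,:\;y\meet h_i\in B_i} s(y\meet h_i). \]
\end{enumerate}

\begin{proposition}
The values $g(y)$ are the zeta transform of $f$.
\end{proposition}
\begin{proof}
Let $y\in B_j$.
The set $\down y$ misses every block after $B_j$, and it meets $B_j$ in $D(y)$.
Now let $i<j$.
Since $B_i\subseteq\down h_i$, we have $\down y\cap B_i=\down(y\meet h_i)\cap B_i$.
If $y\meet h_i\in B_i$, then this set is $D(y\meet h_i)$.
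If not, then $y\meet h_i$ lies in an earlier block, as does everything below it, and the set is empty.
So step (2) adds up a partition of $\down y$.
\end{proof}

\subsection*{Length Analysis}
Step (1) uses at most $n$ additions for $h_1,\dots,h_m$ together, and at most $k-2$ for each other element.
Step (2) uses at most $m$ additions per element.
The total is at most $n(k-1)+n^2/k\le 2n^{3/2}$.

Both steps can be undone at the same cost.
Given $g$, we solve the equations of step (2) for $s(y)$, one block after another.
We then solve the equations of step (1) for $f(y)$, working upward through the lattice.
Each addition becomes one subtraction, and we obtain the following theorem.

\begin{theorem}
\label{thm:upper}
On every lattice with $n$ elements, the zeta transform can be computed with at most $2n^{3/2}$ additions, and the M\"obius transform with at most $2n^{3/2}$ subtractions.
\end{theorem}

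The lattice of a projective plane has $\Theta(n^{3/2})$ edges.
By Kennes's bound~\cite{Ken92}, the number of additions in Theorem~\ref{thm:upper} is therefore optimal for monotone programs up to a constant factor.

\section{A Lattice of Points, Lines, and Planes}
\label{sec:construction}
We now build lattices on which monotone programs need far more than $e$ additions.
Apart from a top and a bottom, each lattice has three layers, whose elements we call points, lines, and planes.

\subsection*{Intuition for the Construction}
Every plane will contain $b$ lines called rows and $b$ lines called columns, and every line will contain $b$ points.
Within a plane, a row and a column are usually disjoint, but about one pair in $q$ cross at a point.

A program that spends about $b$ additions per plane has to assemble each plane from large partial sums that many other planes use too.
In a lattice, such a sum must lie within one line.
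We arrange the crossings so irregularly that a large sum cannot avoid the crossing points of many planes at once.
If both the rows and the columns of the planes were assembled in this way, then crossing points would be counted twice.

The difficulty is to obtain an irregular pattern in a poset that is still a lattice and has size polynomial in $b$.
We let rows and columns correspond to permutations of a finite set, so that two lines cross exactly when their permutations commute.
Locally this is the divisibility order of a partially commutative monoid, in the sense of Cartier and Foata~\cite{CF69}.
We also make every nontrivial commutator identify the pair that produced it, which keeps the planes from overlapping by accident.

\subsection*{The Crossing Pattern}
Let $q\ge7$ be a prime, let $b=q^{32}$, and let $K$ be the field with $b$ elements.
Write $\Tr\colon K\to\F_q$ for the trace, and define
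\[ \sigma(s,t)=\Tr(st+s^2t^2) \qquad (s,t\in K). \]
Row $s$ and column $t$ of a plane will cross when $\sigma(s,t)=0$.
Note that $\sigma$ is symmetric.
Its zeros are spread evenly over all rectangles whose sides exceed the thresholds
\[ k=q^8 \qquad\text{and}\qquad h=1875\,q^{20}. \]

\begin{lemma}
\label{lem:pattern}
Let $S,T\subseteq K$ with $|S|\ge k$ and $|T|\ge h$.
Then the fraction of pairs $(s,t)\in S\times T$ with $\sigma(s,t)=0$ lies between $\frac{4}{5q}$ and $\frac{6}{5q}$.
\end{lemma}

The proof is in Appendix~\ref{app:pattern}.
What matters is that $kh$ is smaller than $b$ by a factor of order $q^4$.

\subsection*{Elements and Order}
For $s\in K$, let $\bar s$ be the column vector $(1,s)^\T$.
Define
\[ \gamma_t=(t,t^2)\in K^2 \qquad\text{and}\qquad \delta(s,t)=\sigma(s,t)\,\bar s\,\bar t^{\,\T}\in K^{2\times2}. \]
Let $\delta_s$ be the function $t\mapsto\delta(s,t)$, and let $W$ be the span over $\F_q$ of all the functions $\delta_s$.

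The space $W$ is not too large.
For $(\alpha,\beta)\in K^2$ and a column vector $v\in\F_q\times K$, consider the function $t\mapsto\Tr(\alpha t+\beta t^2)\,v\,\bar t^{\,\T}$.
It is $\F_q$-bilinear in $(\alpha,\beta)$ and $v$, and every $\delta_s$ has this form.
Hence $\dim W\le 64\cdot33=2112$.

Let $\Omega=W\times K^2\times K^{2\times2}$ and $M=|\Omega|$.
Then
\begin{equation}
\label{eq:size}
Mb\le q^{2112}\,b^7=q^{2336}.
\end{equation}
For $s,t\in K$, define two permutations of $\Omega$ by
\[ R_s(\phi,u,c)=(\phi+\delta_s,\;u,\;c) \qquad\text{and}\qquad C_t(\phi,u,c)=(\phi,\;u+\gamma_t,\;c+\phi(t)). \]

\begin{definition}
The poset $L_q$ consists of a top element, a bottom element, and four disjoint copies of $\Omega$, whose members are called \emph{planes}, \emph{rows}, \emph{columns}, and \emph{points}.
Rows and columns are both called \emph{lines}.
The order among these elements is generated by the following edges, for all $\omega\in\Omega$ and $s,t\in K$.
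\begin{itemize}
\item The plane $\omega$ lies above the row $R_s\omega$ and the column $C_t\omega$.
\item The row $\omega$ lies above the point $C_t\omega$.
\item The column $\omega$ lies above the point $R_s\omega$.
\end{itemize}
\end{definition}

Composing the two permutations in either order, we see that the points of the plane $z=(\phi,u,c)$ are
\begin{equation}
\label{eq:points}
\bigl(\phi+\delta_s,\;\; u+\gamma_t,\;\; c+\phi(t)+\eps\,\delta(s,t)\bigr) \qquad (s,t\in K,\ \eps\in\{0,1\}).
\end{equation}
The point with $\eps=1$ lies on the row $R_sz$, and the point with $\eps=0$ lies on the column $C_tz$.
They coincide exactly when $\sigma(s,t)=0$.

\subsection*{Correctness}
We prove that $L_q$ is a lattice, starting with some facts that let us recover parameters from differences.
The first is the familiar statement that a parabola is a Sidon set.

\begin{lemma}
\label{lem:recover}
The following hold.
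\begin{enumerate}
\item[(a)] The map $t\mapsto\gamma_t$ is injective, and a nonzero difference $\gamma_t-\gamma_{t'}$ determines $t$ and $t'$.
\item[(b)] The map $s\mapsto\delta_s$ is injective, and a nonzero difference $\delta_s-\delta_{s'}$ determines $s$ and $s'$.
\item[(c)] A nonzero matrix $v\,\bar t^{\,\T}$ with $v\in K^2$ determines $v$ and $t$.
Likewise, a nonzero matrix $\bar s\,v^\T$ determines $s$ and $v$.
If $s\ne s'$, then $\bar s$ and $\bar s'$ are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), if $t\ne t'$ then the difference gives $t-t'$ and, after dividing, $t+t'$.
These determine $t$ and $t'$ because $q$ is odd.

For (b), the top left entry of $\delta_s-\delta_{s'}$ is the function $t\mapsto\Tr(\alpha t+\beta t^2)$ with $(\alpha,\beta)=\gamma_s-\gamma_{s'}$.
By (a) and linearity, it is enough to show that such a function vanishes identically only when $\alpha=\beta=0$.
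Comparing $t$ with $-t$ shows that $\Tr(\alpha t)$ and $\Tr(\beta t^2)$ vanish separately.
As $4t=(t+1)^2-(t-1)^2$, the function $\Tr(\beta t)$ vanishes as well.
The trace is not identically zero, so $\alpha=\beta=0$.

For (c), the two columns of $v\,\bar t^{\,\T}$ are $v$ and $tv$.
The second claim is the transpose of the first, and the third is clear.
\end{proof}

In particular, each line has $b$ points and lies in $b$ planes, and distinct pairs $(s,t)$ give distinct points in~\eqref{eq:points}.
Counting the edges at the top and bottom as well,
\begin{equation}
\label{eq:edges}
e=4Mb+2M\le5Mb.
\end{equation}

\begin{lemma}
\label{lem:lines}
Two distinct lines have at most one common point.
A line that has two points in a plane lies below that plane.
\end{lemma}
\begin{proof}
Suppose the rows $(\phi,u,c)$ and $(\phi',u',c')$ have a common point, with parameters $t$ and $t'$.
Then $\phi=\phi'$ and $u+\gamma_t=u'+\gamma_{t'}$.
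If $u=u'$, then $t=t'$ and so the rows are equal.
Otherwise $t$ is determined by Lemma~\ref{lem:recover}(a).
Similarly, a common point of two distinct columns forces $u=u'$ and $c=c'$, so $\phi\ne\phi'$, and Lemma~\ref{lem:recover}(b) determines the point.
Finally, the points of a row all have the same first coordinate, while those of a column all have different ones.
This proves the first claim.

Now let $z=(\phi,u,c)$ be a plane, and let $\ell=(\phi',u',c')$ be a line with two points in $z$.

If $\ell$ is a row, then $\phi'=\phi+\delta_s$ for a unique $s$.
Its two points have different second coordinates, so Lemma~\ref{lem:recover}(a) forces $u'=u$.
Comparing third coordinates with~\eqref{eq:points}, the point of $\ell$ with parameter $t$ lies in $z$ only if $c-c'\in\{0,\delta(s,t)\}$.
A nonzero value of $c-c'$ would determine $t$.
Hence $c'=c$ and $\ell=R_sz$.

If $\ell$ is a column, then $u'=u+\gamma_t$ for a unique $t$, and Lemma~\ref{lem:recover}(b) forces $\phi'=\phi$.
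The point of $\ell$ with parameter $s$ lies in $z$ only if $c'-c-\phi(t)\in\{0,\delta(s,t)\}$.
A nonzero value would determine $s$.
Hence $c'=c+\phi(t)$ and $\ell=C_tz$.
\end{proof}

\begin{lemma}
\label{lem:planes}
If two distinct planes have more than one common point, then their common points are exactly the points of a line.
\end{lemma}
\begin{proof}
Let the planes be $z=(\phi,u,c)$ and $z'=(\phi',u',c')$.
A common point has parameters $(s,t,\eps)$ in $z$ and $(s',t',\eps')$ in $z'$, where
\begin{gather}
\phi+\delta_s=\phi'+\delta_{s'}, \qquad u+\gamma_t=u'+\gamma_{t'}, \label{eq:base}\\
c+\phi(t)+\eps\,\delta(s,t)=c'+\phi'(t')+\eps'\,\delta(s',t'). \label{eq:fibre}
\end{gather}
There are four cases, and we use Lemma~\ref{lem:recover} throughout.

\medskip\noindent\emph{Case 1: $\phi\ne\phi'$ and $u\ne u'$.}
Then~\eqref{eq:base} determines $s,s',t,t'$, and $s\ne s'$.
Each plane has at most two points with these parameters.
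If the planes shared two, then $\delta(s,t)=\pm\delta(s',t')\ne0$, which implies $s=s'$.
So there is at most one common point.

\medskip\noindent\emph{Case 2: $\phi\ne\phi'$ and $u=u'$.}
Then $s$ and $s'$ are determined and distinct, and $t=t'$.
Evaluating the first equation of~\eqref{eq:base} at $t$ and subtracting it from~\eqref{eq:fibre} gives
\[ c-c'=(\lambda\bar s-\lambda'\bar s')\,\bar t^{\,\T},
\qquad\text{where } \lambda=(1-\eps)\sigma(s,t) \text{ and } \lambda'=(1-\eps')\sigma(s',t). \]
If $c\ne c'$, then this determines $t$ and $\lambda$, and hence the point.
If $c=c'$, then $\lambda=0$, so every common point lies on the row $R_sz$.
This row equals $R_{s'}z'$, so it lies below both planes.

\medskip\noindent\emph{Case 3: $\phi=\phi'$ and $u\ne u'$.}
Then $t$ and $t'$ are determined and distinct, and $s=s'$.
Equation~\eqref{eq:fibre} becomes
\[ c'+\phi(t')-c-\phi(t)=\bar s\,(\lambda\bar t-\lambda'\bar t')^\T,
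\qquad\text{where } \lambda=\eps\,\sigma(s,t) \text{ and } \lambda'=\eps'\sigma(s,t'). \]
The left side does not depend on the common point.
If it is nonzero, then it determines $s$ and $\lambda$, and hence the point.
If it is zero, then $\lambda=0$, so every common point lies on the column $C_tz$.
This column equals $C_{t'}z'$.

\medskip\noindent\emph{Case 4: $\phi=\phi'$ and $u=u'$.}
Then $s=s'$, $t=t'$, and $c'-c=(\eps-\eps')\,\delta(s,t)$.
The left side is nonzero because $z\ne z'$, so it determines $s$ and $t$.
As $q$ is odd, it also determines the sign $\eps-\eps'$, and hence $\eps$.
There is at most one common point.
\end{proof}

\begin{proposition}
The poset $L_q$ is a lattice.
\end{proposition}
\begin{proof}
Associate with each element the set of points at or below it.
A line has $b$ points, a plane has between $b^2$ and $2b^2$, and the top has $M>2b^2$.
By Lemmas~\ref{lem:lines} and~\ref{lem:planes}, one of these sets contains another only when the corresponding elements are so ordered in $L_q$.
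Thus $L_q$ is isomorphic to this family of sets under inclusion.
The same lemmas show that the family is closed under intersection.
\end{proof}

\section{A Lower Bound for Lattices}
\label{sec:lower}
Fix a monotone program for the zeta transform on $L_q$.
We say that a plane $z$ \emph{uses} a node if the program has a path from that node to the node holding $g(z)$.
We discard the gates that no plane uses.

With no subtraction, the coefficient of an input in $g(z)$ is the number of paths from that input to $g(z)$.
These coefficients are at most $1$, and every gate can be reached from some input.
Therefore the nodes used by any one plane form a binary tree, and each point of the plane occurs at exactly one leaf.

\subsection*{Chunk Decompositions}
We cut the sums of the program into pieces of about $k$ points, in a way that does not depend on which plane uses them.
The rule is the one that forms blocks in~\cite{MSS20}, applied to the gates of the program: cut off a piece as soon as it is large enough.

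Each node receives a set of fewer than $k$ points called its \emph{remainder}.
The remainder of an input $f(x)$ is $\{x\}$ if $x$ is a point, and is empty otherwise.
The gates are handled in order.
Let $U$ be the union of the remainders of the two operands of a gate.
\begin{itemize}
\item If $|U|<k$, then $U$ is the remainder of the gate.
\item If $|U|\ge k$, then $U$ is called the \emph{chunk} of the gate, and the remainder of the gate is empty.
\end{itemize}
Every chunk has at least $k$ and fewer than $2k$ points.
By induction on the tree of a plane $z$, the points of $z$ are partitioned by the remainder of $g(z)$ and the chunks of the gates that $z$ uses.

\subsection*{Popular Chunks}
An \emph{incidence} is a pair $(p,z)$ in which $p$ is a point of the plane $z$.
It is \emph{double} if $p$ lies on both a row and a column of $z$.
A gate with a chunk \emph{accounts for} the incidences $(p,z)$ such that $p$ is in its chunk and $z$ uses the gate.
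By the partition above, no incidence is accounted for twice.

Call a gate \emph{popular} if it has a chunk and at least $h$ planes use it.
Arguments in the style of Mehlhorn~\cite{Meh79} and Pippenger~\cite{Pip80} proceed by showing that no large sum is popular.
Here popular gates may exist, but they cannot avoid the double incidences.

\begin{lemma}
\label{lem:popular}
At least a $\frac{4}{5q}$ fraction of the incidences accounted for by a popular gate are double.
\end{lemma}
\begin{proof}
Let $\ell$ be the least upper bound of the chunk.
It lies above two distinct points and below two distinct planes, so it is a line.
Every plane that uses the gate lies above $\ell$.

If $\ell$ is the row $\omega$, then its points are $C_t\omega$ and its planes are $R_s^{-1}\omega$, for $s,t\in K$.
If $\ell$ is the column $\omega$, then its points are $R_s\omega$ and its planes are $C_t^{-1}\omega$.
In both cases, \eqref{eq:points} shows that the incidence with parameters $s$ and $t$ is double exactly when $\sigma(s,t)=0$.
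The chunk supplies at least $k$ values of one parameter, and the planes using the gate supply at least $h$ values of the other.
Since $\sigma$ is symmetric, Lemma~\ref{lem:pattern} applies.
\end{proof}

\subsection*{Length Analysis}
Let $\kappa$ be the number of pairs $(s,t)\in K^2$ with $\sigma(s,t)=0$.
Lemma~\ref{lem:pattern} with $S=T=K$ gives $\kappa\le\frac{6b^2}{5q}$.
By~\eqref{eq:points}, there are $M(2b^2-\kappa)$ incidences, and $M\kappa$ of them are double.

By Lemma~\ref{lem:popular}, the number of incidences accounted for by popular gates is at most
\[ \frac{5q}{4}\cdot M\kappa\le\frac32Mb^2. \]
The remainders of the planes contain fewer than $Mk$ further incidences.
Since $q\ge7$, we have $\kappa+k\le b^2/4$.
So the gates that are not popular must account for at least
\[ M\Bigl(2b^2-\kappa-\frac32b^2-k\Bigr)\ge\frac14Mb^2 \]
incidences.
Each of them accounts for fewer than $2kh$.
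Using~\eqref{eq:edges}, the length of the program is at least
\[ \frac{Mb^2}{8kh}=\frac{Mb\,q^4}{15000}\ge\frac{e\,q^4}{75000}. \]
Finally, \eqref{eq:size} and~\eqref{eq:edges} give $q^4\ge(e/5)^{1/584}$.
Letting $q$ range over the primes yields our last theorem.

\begin{theorem}
\label{thm:lattice}
There is an infinite family of lattices on which every monotone program for the zeta transform has length $\Omega(e^{1+1/584})$.
\end{theorem}

\section{Conclusions}
The size of the Hasse diagram does not bound the cost of the zeta transform up to a constant factor.
Some posets need $\Omega(e\log e)$ additions and subtractions, and some lattices need $\Omega(e^{1+1/584})$ additions if subtraction is unavailable.
Measured by the number of elements instead, the worst-case monotone cost on lattices is $\Theta(n^{3/2})$.

We do not know whether every lattice has a signed program of length $O(e)$.
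The proof of Theorem~\ref{thm:lattice} relies on the absence of cancellation, and Appendix~\ref{app:det} rules out the method of Theorem~\ref{thm:poset}.
It would also be interesting to find the right exponent for monotone programs on lattices in terms of $e$.
Since $n\le e+1$, Theorems~\ref{thm:upper} and~\ref{thm:lattice} place it between $1+1/584$ and $3/2$.

\appendix

\section{Estimating the Crossing Pattern}
\label{app:pattern}
We prove Lemma~\ref{lem:pattern} by the classical method for double character sums, often associated with Karatsuba, which uses H\"older's inequality to reduce to complete sums.
Note that $k^2=\sqrt b$ and $h=3(5q)^4\sqrt b$.

For $\lambda\in\F_q\setminus\{0\}$, let $\chi(x)=\exp(2\pi i\lambda\Tr(x)/q)$.
This is a nontrivial additive character of $K$.
We first claim that
\begin{equation}
\label{eq:gauss}
\Bigl|\sum_{t\in K}\chi(\alpha t+\beta t^2)\Bigr|\le\sqrt b \qquad\text{whenever } (\alpha,\beta)\ne(0,0).
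\end{equation}
If $\beta=0$, then the sum is zero.
Otherwise its squared modulus is
\[ \sum_{d\in K}\chi(\alpha d+\beta d^2)\sum_{t\in K}\chi(2\beta dt)=b, \]
because the inner sum vanishes unless $d=0$.

Now let $E_\lambda=\sum_{s\in S}\sum_{t\in T}\chi(st+s^2t^2)$.
By H\"older's inequality,
\[ |E_\lambda|^4\le|T|^3\sum_{t\in K}\Bigl|\sum_{s\in S}\chi(st+s^2t^2)\Bigr|^4
=|T|^3\sum_{s_1,s_2,s_3,s_4\in S}\;\sum_{t\in K}\chi(\alpha t+\beta t^2), \]
where $(\alpha,\beta)=\gamma_{s_1}+\gamma_{s_2}-\gamma_{s_3}-\gamma_{s_4}$.
By Lemma~\ref{lem:recover}(a), this pair is zero only if $(s_3,s_4)$ equals $(s_1,s_2)$ or $(s_2,s_1)$.
There are at most $2|S|^2$ such quadruples, and~\eqref{eq:gauss} applies to the others.
Therefore
\[ \left(\frac{|E_\lambda|}{|S||T|}\right)^4\le\frac{2b}{|S|^2|T|}+\frac{\sqrt b}{|T|}\le\frac{3\sqrt b}{h}=\frac1{(5q)^4}. \]

By orthogonality, the number of pairs in $S\times T$ with $\sigma(s,t)=0$ is
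\[ \frac{|S||T|}{q}+\frac1q\sum_{\lambda\ne0}E_\lambda. \]
The second term has absolute value at most $|S||T|/(5q)$, and the lemma follows.

\section{Determinants and Lattices}
\label{app:det}
One might hope to prove Theorem~\ref{thm:poset} for lattices by finding a large minor in some zeta matrix.
The next proposition shows that Lemma~\ref{lem:morgenstern}, applied to the zeta matrix of a lattice or to its inverse, never gives a bound larger than $e$.

\begin{proposition}
For a lattice with $e$ edges, every minor of the zeta matrix and of its inverse has absolute value at most $2^e$.
\end{proposition}
\begin{proof}
Let $N(y)=\{x : x\lessdot y\}$.
The set $\down y\setminus\{y\}$ is the union of the sets $\down x$ for $x\in N(y)$, and every intersection of these sets is the downset of a meet.
Inclusion--exclusion gives the crosscut formula~\cite{Rot64}
\[ f(y)=\sum_{X\subseteq N(y)}(-1)^{|X|}\,g\Bigl(y\meet\bigwedge X\Bigr). \]
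So the entries in row $y$ of the inverse zeta matrix have absolute values summing to at most $2^{|N(y)|}$.
A determinant is bounded by the product of such row sums, and $\sum_y|N(y)|=e$.
This proves the claim for the inverse.
The zeta matrix has determinant $1$, so by Jacobi's identity each of its minors equals a minor of the inverse up to sign.
\end{proof}

\end{document}
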